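# A short proof of the Axelsson–Kou–Qian theorem on Cauchy type harmonic conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axelsson, Kou and Qian proved that a two-sided harmonic $k$-vector field on a Lipschitz domain has unique harmonic conjugates of Cauchy type. Their proof rests on the Fredholm theory of Dirac boundary value problems in several function spaces. We give a direct proof in $L^2$ of the boundary, based on one Rellich identity and Cauchy's formula. The proof also removes the derivative terms from their estimate.

## 1. Introduction

Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra of $\mathbb R^n$, with $\Lambda^j=0$ for $j\notin[0,n]$. Write $[w]_j$ for the $\Lambda^j$ part of $w$. Put $d=\sum e_i\wedge\partial_i$ and $\delta=\sum e_i\lrcorner\,\partial_i$. A field $F$ is *monogenic* if $(d+\delta)F=0$.

As in [AKQ], $D\subset\mathbb R^n$ is one of the following:

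- a *graph domain*: the region above or below a Lipschitz graph;
- an *interior domain*: a bounded strongly Lipschitz domain that is bi-Lipschitz homeomorphic to a ball;
- an *exterior domain*: the complement of the closure of an interior domain.

Let $\Sigma=\partial D$, with surface measure $\sigma$ and unit normal $\nu$ pointing out of $D$. Put $D_+=D$ and $D_-=\mathbb R^n\setminus\overline D$. The nontangential trace of $F$ from $D_\pm$ is $F^\pm$. The nontangential maximal function $N_*F$ is formed with vertical cones if $\Sigma$ is a graph, and with truncated approach regions if $\Sigma$ is compact. As usual, the aperture is immaterial. The norm and inner product of $L^2=L^2(\Sigma;\Lambda)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $L^2_j=L^2(\Sigma;\Lambda^j)$.

Let $\Phi$ be the fundamental solution of $-\Delta$, and let $Sg(x)=\int_\Sigma\Phi(x-y)g(y)\,d\sigma(y)$. Derivatives of $Sg$ are defined by differentiating the kernel. They make sense also for graphs, because $\nabla\Phi(x-\cdot)\in L^2$ for $x\notin\Sigma$. The *Cauchy integral* of $h\in L^2$ is the monogenic field
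$$Ch=(d+\delta)S(\nu\wedge h+\nu\lrcorner h)\qquad\text{on }\mathbb R^n\setminus\Sigma .$$
In $D$ this is the Clifford–Cauchy integral of [AKQ]. For $h\in L^2_j$ it has three parts:
$$[Ch]_{j-2}=\delta S(\nu\lrcorner h),\qquad [Ch]_j=dS(\nu\lrcorner h)+\delta S(\nu\wedge h),\qquad [Ch]_{j+2}=dS(\nu\wedge h).\tag{1}$$
If $h\in L^2_k$ and $U=[Ch]_k$ in $D$, we call $h$ a *density* of $U$. The fields $V_1=[Ch]_{k-2}$ and $V_2=[Ch]_{k+2}$ in $D$ are then *Cauchy type harmonic conjugates* of $U$.

**Theorem 1.** *Let $1\le k\le n-1$, and let $U:D\to\Lambda^k$ satisfy*
$$\delta dU=0=d\delta U,\qquad N_*U,\ N_*(dU),\ N_*(\delta U)\in L^2(\Sigma).$$
*If $D$ is exterior, assume that $U,dU,\delta U\to0$ at infinity. If $D$ is interior, assume that $\delta U=0$ if $k=1$ and that $dU=0$ if $k=n-1$.*

*Then $U$ has unique Cauchy type harmonic conjugates $V_1,V_2$. It has a density $h$ with*
$$\|N_*V_1\|+\|N_*V_2\|+\|h\|\lesssim\|U^+\|\le\|N_*U\|,\tag{2}$$
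*where the constant depends only on $D$ and the aperture. For graph domains, the hypotheses on $N_*(dU)$ and $N_*(\delta U)$ can be omitted.*

### Previous results

The main theorem of Axelsson, Kou and Qian [AKQ, Theorem 4.1] is this existence and uniqueness statement, with the bound
$$\|N_*V_1\|+\|N_*V_2\|\lesssim\|N_*U\|+\|N_*(dU)\|+\|N_*(\delta U)\|.$$
The scalar cases $k=0,n$ follow at once from the invertibility of the classical double layer potential, due to Verchota [V] and Dahlberg–Kenig [DK]. They are studied further in [QY, DP]. For $1\le k\le n-1$ the corresponding operator has infinite-dimensional kernel and cokernel, and the proof in [AKQ] is the only one I know.

That proof builds on Axelsson's work [A1, A2]. It uses:

- an unbounded boundary operator $\Gamma$ and its intertwining relations;
- Fredholm and index theorems for eight restricted projections, on $L^2$ and on the domain, kernel and range of $\Gamma$;
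- a five lemma and a regularity theorem for Fredholm operators;
- the $L^2$ de Rham cohomology of $\Sigma$.

### What is new

The proof below uses none of these tools, and no lemma of [AKQ]. We divide $L^2_j$ by the space $Z$ of densities whose conjugates vanish on both sides of $\Sigma$. On the quotient, the generalized double layer potential is invertible, by the same argument as in the scalar case. This gives uniqueness and the sharper estimate (2). It also shows that the $k$-vector part of *any* Cauchy integral has a density, and existence follows by approximation.

The use of Rellich identities to invert layer potentials goes back to [V], and the real spectral parameter to [EFV]. Versions for vector fields and forms appear in [MMP, MMT, A1]. We prove the estimate we need in full.

## 2. Classical background

**Algebra.** For vectors $a,b$, the operators $a\wedge$ and $a\lrcorner$ are mutually adjoint, have square zero, and satisfy
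$$a\lrcorner(b\wedge w)+b\wedge(a\lrcorner w)=\langle a,b\rangle w.\tag{3}$$
Hence $d^2=\delta^2=0$ and $d\delta+\delta d=\Delta$. For a constant vector $e$,
$$d(e\lrcorner F)+e\lrcorner\, dF=\partial_eF=\delta(e\wedge F)+e\wedge\delta F.\tag{4}$$
These rules are symmetric under Hodge duality, which exchanges $\wedge$ with $\lrcorner$, $d$ with $\delta$, and degree $j$ with $n-j$.

**Analysis.** We use three standard facts, all of which are also used in [AKQ]. None of them concerns invertibility or the solvability of a boundary value problem.

**(A) Boundedness and jump relations** [CMM, V]. On both sides of $\Sigma$ we have $\|N_*\nabla Sg\|\lesssim\|g\|$, and
$$(\partial_iSg)^\pm=\pm\tfrac12\nu_ig+K_ig,$$
where the principal value operators $K_i$ are bounded and skew-adjoint on $L^2$. If $\Sigma$ is compact, then $N_*Sg\in L^2$, the two traces of $Sg$ agree, and $S$ is a compact operator on $L^2$.

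**(B) Traces and the divergence theorem** [HW; HMT, §2.3]. A harmonic field with $N_*F\in L^2$ has a nontangential trace almost everywhere. If a $C^1$ vector field $X$ in $D_\pm$ has bounded support, a nontangential trace, $N_*X\in L^1$ and integrable divergence, then
$$\int_{D_\pm}\operatorname{div}X=\pm\int_\Sigma\langle\nu,X^\pm\rangle\,d\sigma .$$

**(C) Cauchy's formula** [M]. Let $F$ be monogenic in $D_\pm$ with $N_*F\in L^2$, and let $F\to0$ at infinity if $D_\pm$ is exterior. Then $C(F^\pm)=\pm1_{D_\pm}F$ on $\mathbb R^n\setminus\Sigma$.

We record some elementary consequences. In a graph domain, a point $x$ lies in the cones over a set of measure comparable to $\operatorname{dist}(x,\Sigma)^{n-1}$. Thus
$$|F(x)|\lesssim\operatorname{dist}(x,\Sigma)^{-(n-1)/2}\|N_*F\|.\tag{5}$$
In a graph domain, bounded support in (B) can also be replaced by $X\to0$ along vertical rays. Indeed, the error from a cutoff at radius $R$ is bounded by a constant times the integral over $y\in\Sigma$ of
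$$\sup\{|X(x)|:\ x\text{ on the vertical ray from }y,\ |x|>R\},$$
and this integral tends to zero by dominated convergence.

Suppose that $F$ has a trace, that $N_*F\in L^2$, and that $dF,\delta F$ are integrable on bounded subsets of $D$. Then (B) gives, as distributions on $\mathbb R^n$,
$$d(1_DF)=1_D\,dF-(\nu\wedge F^+)\sigma,\qquad \delta(1_DF)=1_D\,\delta F-(\nu\lrcorner F^+)\sigma.\tag{6}$$
For $\psi\in C_c^\infty(\mathbb R^n;\Lambda)$, expand $d^2(1_D\psi)=0=\delta^2(1_D\psi)$ by (6) and convolve with $\Phi$. This gives
$$dS(\nu\wedge\psi)=-S(\nu\wedge d\psi),\qquad \delta S(\nu\lrcorner\psi)=-S(\nu\lrcorner\,\delta\psi).\tag{7}$$

**Geometry.** Fix a smooth vector field $\theta$ with $\langle\theta,\nu\rangle\ge c>0$ on $\Sigma$, as follows. For a graph, $\theta$ is the outward vertical unit vector. For compact $\Sigma$, let $\theta=\sum\chi_iv_i\in C_c^\infty$, where the $v_i$ are the outward vertical directions of finitely many graph charts and $(\chi_i)$ is a subordinate partition of unity near $\Sigma$.

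For $y\in\Sigma$ and small $t>0$, the point $y-t\theta(y)$ lies in $D$ at distance $\gtrsim t$ from $\Sigma$. To see this, take the steps $-t\chi_i(y)v_i$ one at a time, starting with the longest. The first reaches the centre of a ball in $D$ of radius $\gtrsim t$, and the others keep this ball in $D$.

An interior or exterior domain is connected, and its de Rham cohomology satisfies
$$H^m(D)=0\qquad(1\le m\le n-2).\tag{8}$$
For an exterior domain this holds because the complement in $\mathbb R^n$ of an embedded closed ball has the homology of $S^{n-1}$; see [H, Proposition 2B.1].

**The case $n=2$.** Here $k=1$, so $dU$ and $\delta U$ are constant. They vanish by hypothesis, or, for a graph domain, by (5) and interior gradient estimates. Hence $U=C(U^+)$ by (C). Since $\Lambda^{-1}=\Lambda^3=0$, Theorem 1 follows. From now on $n\ge3$.

## 3. Invertibility on a quotient

Fix $0\le j\le n$. Define
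$$Th=[Ch]_j^+\quad(h\in L^2_j),\qquad Z=\{z\in L^2_j:\ Cz\text{ is }\Lambda^j\text{-valued on }\mathbb R^n\setminus\Sigma\}.$$
The subspace $Z$ is closed. If $z\in Z$, then $Tz=(Cz)^+$, so Cauchy's formula gives
$$C(Tz)=1_D\,Cz.\tag{9}$$
Therefore $TZ\subset Z$ and $T^*Z^\perp\subset Z^\perp$.

**Proposition 2.** *The operators induced by $T$ and $I-T$ on $L^2_j/Z$ are invertible.*

Write $B^\pm F=\nu\lrcorner(dF)^\pm+\nu\wedge(\delta F)^\pm$. By (A), the adjoint of $g\mapsto(\partial_iSg)^+$ is $g\mapsto-(\partial_iSg)^-$. So (1), (3) and the jump relations give
$$T^*g=-B^-Sg,\qquad g-T^*g=B^+Sg.\tag{10}$$

For compact $\Sigma$, put
$$E_\pm(g)=\int_{D_\pm}\big(|dSg|^2+|\delta Sg|^2\big),\qquad E=E_++E_-.$$
Integrate by parts, using $\Delta Sg=0$ and (10). There is no contribution from infinity, since $|Sg|\,|\nabla Sg|=O(|x|^{3-2n})$. We get
$$E_-(g)=(T^*g,Sg),\qquad E_+(g)=(g-T^*g,Sg),\qquad E(g)=(g,Sg).\tag{11}$$
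For a graph, put $E(g)=0$.

**Lemma 3.** *For each real $s\notin(0,1)$, with a constant depending on $s$,*
$$\|g\|^2\lesssim\|(T^*-s)g\|^2+E(g)\qquad(g\in Z^\perp).$$

*Proof.* **Step 1: splitting $g$.** Split $g$ orthogonally into its tangential part $g'=\nu\lrcorner(\nu\wedge g)$ and its normal part $g''=\nu\wedge(\nu\lrcorner g)$.

Let $\psi\in C_c^\infty(\mathbb R^n;\Lambda^{j-1})$, and let $z$ be the tangential part of $d\psi|_\Sigma$. Then $\nu\lrcorner z=0$, and (7) gives $dS(\nu\wedge z)=-d^2S(\nu\wedge\psi)=0$. So $z\in Z$ by (1), and
$$(g',d\psi)=(g,z)=0.$$
Given $x\notin\Sigma$ and $w\in\Lambda^{j-1}$, take for $\psi$ the field $\Phi(x-\cdot)w$, cut off near $x$ and at a large radius $R$. As $R\to\infty$, $d\psi|_\Sigma$ converges in $L^2$, because it is $O(|y|^{1-n})$ uniformly in $R$. In the limit we obtain $\langle\delta Sg'(x),w\rangle=0$. Together with the Hodge dual argument, this shows
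$$\delta Sg'=0,\qquad dSg''=0\qquad\text{on }\mathbb R^n\setminus\Sigma .$$
Consequently the field $H=dSg'=dSg$ satisfies $dH=\delta H=0$ off $\Sigma$. By (10) and (A),
$$T^*g'=-\nu\lrcorner H^-,\qquad H^+-H^-=\nu\wedge g'.\tag{12}$$

**Step 2: the Rellich identity.** For vectors $a,b$, put
$$\tau(a,b)=\langle a,b\rangle|H|^2-2\langle a\lrcorner H,b\lrcorner H\rangle .$$
For a constant vector $e$, (4) gives
$$\sum_i\partial_i\tau(e_i,e)=2\langle H,\partial_eH\rangle-2\langle\delta H,e\lrcorner H\rangle-2\langle H,d(e\lrcorner H)\rangle=0.$$
So $X=\sum_i\tau(e_i,\theta)e_i$ satisfies $|\operatorname{div}X|\lesssim|\nabla\theta|\,|H|^2$. Define a bounded quadratic form on $L^2$ by
$$Q(f)=\int_\Sigma\big(\langle\nu,\theta\rangle|f|^2-2\langle\nu\lrcorner f,\theta\lrcorner f\rangle\big)\,d\sigma .$$
The divergence theorem for $X$ in $D_\pm$ gives
$$|Q(H^\pm)|\lesssim E(g).\tag{13}$$
For a graph we have used that $\nabla\theta=0$ and that $X$ decays along vertical rays by (5).

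**Step 3: the line through the two traces.** By (3),
$$Q(\nu\wedge g')=-m,\qquad\text{where } m=\int_\Sigma\langle\nu,\theta\rangle|g'|^2\,d\sigma\gtrsim\|g'\|^2.$$
Put $f_s=H^-+s\,\nu\wedge g'$. By (12),
$$f_0=H^-,\qquad f_1=H^+,\qquad \nu\lrcorner f_s=-(T^*-s)g'.$$
The function $s\mapsto Q(f_s)$ is a quadratic polynomial with leading coefficient $-m$. Therefore
$$Q(f_s)=s(1-s)\,m+(1-s)\,Q(H^-)+s\,Q(H^+).\tag{14}$$

Let $s\notin(0,1)$. Then $s(1-s)\le0$, so (13), (14) and the definition of $Q$ give
$$\|f_s\|^2\lesssim\|\nu\lrcorner f_s\|\,\|f_s\|+E(g).$$
Also $|1-2s|\ge1$, so differentiating (14) in $s$ gives
$$\|g'\|^2\lesssim\Big|\frac{d}{ds}Q(f_s)\Big|+E(g)\lesssim\|f_s\|\,\|g'\|+E(g).$$
These two inequalities imply
$$\|g'\|^2\lesssim\|f_s\|^2+E(g)\lesssim\|(T^*-s)g'\|^2+E(g).$$
By Hodge duality the same bound holds for $g''$. Finally, $(T^*-s)g'$ is tangential by (12), and dually $(T^*-s)g''$ is normal. They are thus orthogonal, and adding the two bounds proves the lemma. ∎

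*Proof of Proposition 2.* We first show that $T^*-s$ is bounded below on $Z^\perp$ for each real $s\notin(0,1)$. For a graph this is Lemma 3.

Let $\Sigma$ be compact, and suppose that unit vectors $g_i\in Z^\perp$ satisfy $(T^*-s)g_i\to0$. Pass to a subsequence converging weakly to some $g\in Z^\perp$. Then $T^*g=sg$. Since $S$ is compact, (11) and Lemma 3 give $E(g)=\lim E(g_i)>0$.

By (11), $E_-(g)=sE(g)$ and $E_+(g)=(1-s)E(g)$. Both are nonnegative and $s\notin(0,1)$, so one of them is zero. Thus the $\Lambda^j$-valued field $Sg$ is monogenic on one side of $\Sigma$, and Cauchy's formula shows that $Sg|_\Sigma\in Z$. But then $E(g)=(g,Sg)=0$, a contradiction.

Now consider the compact set of real $s$ for which $T^*-s$ is not invertible on $Z^\perp$. Suppose it meets $(-\infty,0]$. At its least point, $T^*-s$ is bounded below and is a norm limit of invertible operators. Such an operator is invertible, which is a contradiction. In the same way, the set does not meet $[1,\infty)$.

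So $T^*$ and $I-T^*$ are invertible on $Z^\perp$. They are the adjoints of the operators in the proposition. ∎

## 4. Proof of Theorem 1

The invertibility of $T$ gives the first part of the next proposition, and that of $I-T$ gives the second.

**Proposition 4.**

1. *For every $h\in L^2_k$ there is $\tilde h\in L^2_k$ with $C\tilde h=Ch$ in $D$ and $\|\tilde h\|\lesssim\|Th\|$.*
2. *For every $f\in L^2(\Sigma;\Lambda)$, the field $[Cf]_k$ in $D$ has a density in $L^2_k$.*

*Proof.* (1) Write $h=h_0+z$ with $h_0\in Z^\perp$ and $z\in Z$. By Proposition 2, $\|h_0\|\lesssim\|Th\|$. Take
$$\tilde h=h_0+Tz=h_0+Th-Th_0 .$$
The first expression and (9) give $C\tilde h=Ch$ in $D$. The second gives the bound.

(2) By (1) and linearity, it suffices to treat $f\in L^2_j$ with $j=k\pm2$. By Proposition 2 in degree $j$, we can write $f=a-Ta+z$ with $a\in L^2_j$ and $z\in Z$. Separate the trace of $Ca$ by degree:
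$$(Ca)^+=Ta+h+r,\qquad h\in L^2_k,\quad r\in L^2_{k\pm4}.$$
Cauchy's formula gives $Ca=C(Ta+h+r)$ in $D$. Hence $Cf=Ch+Cr+Cz$ in $D$. Neither $Cr$ nor $Cz$ has a part of degree $k$, so $[Cf]_k=[Ch]_k$ in $D$. ∎

**Lemma 5.** *Let $U$ be as in Theorem 1. There are $f_i\in L^2(\Sigma;\Lambda)$ such that the fields $U_i=[Cf_i]_k$ converge to $U$ pointwise in $D$ and $\sup_i\|U_i^+\|<\infty$.*

*Proof.* Note that $U$ is harmonic, since $\Delta=d\delta+\delta d$.

**Graph domains.** Let $e=-\theta$. For $0<a<b$, put
$$W(x)=\int_a^bU(x+te)\,dt,\qquad F=-\partial_eW+e\wedge dW+e\lrcorner\,\delta W .$$
Since $\delta dW=0=d\delta W$, (4) shows that $F$ is monogenic.

If $x$ lies in one of the vertical cones, so does a ball of radius $ct$ about $x+te$. The interior gradient estimate for harmonic functions therefore gives $N_*F\lesssim\log(b/a)\,N_*U$. By Cauchy's formula,
$$[C(F^+)]_k=[F]_k=U(\cdot+ae)-U(\cdot+be)\qquad\text{in }D.$$
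The trace of this field is bounded by $2N_*U$. By (5), the field tends to $U$ pointwise as $a\to0$ and $b\to\infty$. We have not used the hypotheses on $N_*(dU)$ and $N_*(\delta U)$.

**Compact $\Sigma$.** Put $u=U^+$. Applying (6) to $U$ and then to $\delta U$ gives
$$-d\delta(1_DU)=d\big((\nu\lrcorner u)\sigma\big)+\big(\nu\wedge(\delta U)^+\big)\sigma .$$
Add the dual identity. It follows that $1_DU$ and $[Cu]_k+SB^+U$ have the same Laplacian on $\mathbb R^n$. Both vanish at infinity, so we have Green's formula
$$U=[Cu]_k+S\big(\nu\wedge(\delta U)^++\nu\lrcorner(dU)^+\big)\qquad\text{in }D.\tag{15}$$

The form $\delta U$ is closed and has degree $k-1\le n-2$. If $k=1$, it is constant, and so zero by hypothesis. Otherwise (8) applies. In both cases $\delta U=d\alpha$ for some smooth $\alpha:D\to\Lambda^{k-2}$. No bound on $\alpha$ is needed.

Let $\phi_t(x)=x-t\theta(x)$. For small $t>0$, the pullback $\phi_t^*\alpha$ is smooth near $\Sigma$. Multiply it by a cutoff equal to $1$ near $\Sigma$ to get $\alpha_t\in C_c^\infty(\mathbb R^n;\Lambda^{k-2})$. As $t\to0$, we have $\phi_t(y)\to y$ nontangentially and $\nabla\phi_t\to I$ uniformly. Dominated convergence gives
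$$d\alpha_t|_\Sigma=\phi_t^*(\delta U)|_\Sigma\longrightarrow(\delta U)^+\qquad\text{in }L^2.$$
By Hodge duality there are also $\beta_t\in C_c^\infty(\mathbb R^n;\Lambda^{k+2})$ with $\delta\beta_t|_\Sigma\to(dU)^+$ in $L^2$. By (1) and (7),
$$[C(u-\alpha_t-\beta_t)]_k=[Cu]_k+S(\nu\wedge d\alpha_t+\nu\lrcorner\,\delta\beta_t).$$
By (15), this field differs from $U$ by $Sr_t$, where $r_t\to0$ in $L^2$. So it converges to $U$ pointwise in $D$, and its trace converges in $L^2$. ∎

*Proof of Theorem 1.*

**Existence.** By Proposition 4, the fields $U_i$ of Lemma 5 have densities $h_i\in L^2_k$ with $\|h_i\|\lesssim\|U_i^+\|$. A subsequence converges weakly to some $h\in L^2_k$. For each $x\in D$, the map $h\mapsto Ch(x)$ is bounded and linear. Hence $[Ch]_k=U$ in $D$.

**The estimate.** We have $Th=U^+$. By Proposition 4(1), we may choose the density so that $\|h\|\lesssim\|U^+\|$. Then (A) gives (2).

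**Uniqueness.** If $h$ is the difference of two densities of $U$, then $Th=0$. Proposition 4(1) gives $Ch=0$ in $D$. So the two densities produce the same $V_1$ and $V_2$. ∎

**Remark.** For $n\ge3$, the topology of $D$ entered only in Lemma 5. Proposition 4 and Cauchy's formula therefore give a criterion on every bounded strongly Lipschitz domain: a $k$-vector field has Cauchy type conjugates if and only if it is the $k$-vector part of some monogenic $F$ with $N_*F\in L^2$. The conjugates are then unique and satisfy (2).

## References

[A1] A. Axelsson, *Oblique and normal transmission problems for Dirac operators with strongly Lipschitz interfaces*, Comm. Partial Differential Equations 28 (2003), 1911–1941.

[A2] A. Axelsson, *Transmission problems and boundary operator algebras*, Integral Equations Operator Theory 50 (2004), 147–164.

[AKQ] A. Axelsson, K. I. Kou, T. Qian, *Hilbert transforms and the Cauchy integral in euclidean space*, Studia Math. 193 (2009), 161–187; arXiv:0809.4128.

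[CMM] R. R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982), 361–387.

[DK] B. E. J. Dahlberg, C. E. Kenig, *Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains*, Ann. of Math. 125 (1987), 437–465.

[DP] B. B. Delgado, R. M. Porter, *Hilbert transform for the three-dimensional Vekua equation*, arXiv:1803.03293.

[EFV] L. Escauriaza, E. B. Fabes, G. Verchota, *On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries*, Proc. Amer. Math. Soc. 115 (1992), 1069–1076.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[HMT] S. Hofmann, M. Mitrea, M. Taylor, *Singular integrals and elliptic boundary problems on regular Semmes–Kenig–Toro domains*, Int. Math. Res. Not. (2010), 2567–2865.

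[HW] R. A. Hunt, R. L. Wheeden, *On the boundary values of harmonic functions*, Trans. Amer. Math. Soc. 132 (1968), 307–322.

[M] M. Mitrea, *Clifford Wavelets, Singular Integrals, and Hardy Spaces*, Lecture Notes in Math. 1575, Springer, 1994.

[MMP] D. Mitrea, M. Mitrea, J. Pipher, *Vector potential theory on nonsmooth domains in $\mathbb R^3$ and applications to electromagnetic scattering*, J. Fourier Anal. Appl. 3 (1997), 131–192.

[MMT] D. Mitrea, M. Mitrea, M. Taylor, *Layer potentials, the Hodge Laplacian, and global boundary problems in nonsmooth Riemannian manifolds*, Mem. Amer. Math. Soc. 150 (2001), no. 713.

[QY] T. Qian, Y. Yang, *Hilbert transforms on the sphere with the Clifford algebra setting*, J. Fourier Anal. Appl. 15 (2009), 753–774.

[V] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984), 572–611.
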